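\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{On Nef Thresholds and the Second Chern Classes of Terminal Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\NE}{\overline{NE}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Xie's theorem on the pseudo-effectivity of $c_2(X)$
for a terminal projective threefold $X$ with $-K_X$ nef. The proof moves an
ample divisor to the boundary of the nef cone and evaluates $c_2(X)$ there.
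It needs no classification of contractions or singularities, no semistable
sheaves and no foliations.
\end{abstract}

\section{Introduction}\label{S1}

Through the Riemann-Roch formula, the sign of the second Chern class governs
many non-vanishing statements on threefolds. Miyaoka \cite{mi} determined
this sign when the canonical divisor is nef. For the opposite situation, Xie
\cite{xie04,xie05} proposed the following:

\begin{conj}\label{conj}
If a terminal projective threefold $X$ has nef anticanonical divisor, then
$c_2(X)$ is pseudo-effective.
\end{conj}

Here, for any normal projective threefold $X$ with isolated singularities,
$c_2(X)$ is the unique 1-cycle class extending $c_2$ of the smooth locus. It
is pseudo-effective when it lies in $\NE(X)$, or equivalently, when
$c_2(X).H\geq 0$ for all ample divisors $H$.

When the numerical dimension $\nu(-K_X)$ is $0$, $1$ or $3$, the conjecture
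follows from \cite{mi}, \cite{kmm04} and \cite{kmmt} respectively. When
$\nu(-K_X)=2$, the irregularity $q(X)=h^1(\OO_X)$ is $0$ or $1$ (cf.\
\cite{xie04}, Proposition 2.4). Xie's result in this case involves the
following class of threefolds.

\begin{defn}\label{def}
For a $\Q$-factorial terminal projective threefold $X$, we write $\A(X)$ for
the class consisting of $X$ and all threefolds obtained from it by finitely
many divisorial contractions and flips of $K$-negative extremal rays.
\end{defn}

Our purpose is to reprove the main theorem of \cite{xie05}.

\begin{thm}[\cite{xie05}, Theorem 1.4]\label{main}
Suppose that the anticanonical divisor of a terminal projective threefold $X$
is nef of numerical dimension two. Then $c_2(X)$ is pseudo-effective in each
of the following cases:

{\rm (1)} $q(X)=1$;

{\rm (2)} $q(X)=0$, and $X$ has a $\Q$-factorialization
$\mu: X^\Q\rightarrow X$ such that $c_1(Y).c_2(Y)\geq 0$ for every
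$Y\in\A(X^\Q)$.
\end{thm}

Xie's proof describes the extremal contractions case by case, using the work
of Cutkosky and Peternell-Serrano, the inequality $c_1.c_2\geq 0$ of
\cite{kmm04} and the smooth case \cite{xie04}, and concludes by estimates on
decompositions of $c_2(X)$ along extremal rays. Later Ou proved Conjecture
\ref{conj} in full, and its analogue in every dimension (cf.\ \cite{ou},
Corollary 1.5; see \cite{ijz} for analytic varieties). His proof combines the
algebraicity criterion for foliations \cite{cp}, a positivity theorem for
relative canonical divisors \cite{dr}, and Miyaoka's inequality for
generically nef sheaves, which rests on the Bogomolov-Gieseker inequality.
None of these results is used below. On the other hand, Ou's statement is
stronger than Theorem \ref{main}, and our method does not remove the
hypothesis in (2).

The idea is the same in both cases. We write an ample divisor as $H=L+tN$,
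where $c_2.N\geq 0$ is known and $t$ is the largest number for which $L$ is
nef, and we are left with $c_2.L$. In case (1), $N$ is a fiber of the Albanese
map, and $c_2.L/12$ turns out to be the coefficient of $m$ in a non-negative
linear function $\chi(mL)$. No contraction is performed. In case (2), $N$ is
the anticanonical divisor, $L$ is pulled back by an extremal contraction, and
$c_2.L$ is controlled on a smooth surface which misses all singular points.

Several ingredients have earlier sources. The induction along the Minimal
Model Program in (2) is Xie's, and Lemmas \ref{bir} and \ref{fib} are
numerical substitutes for his blow-up and conic bundle formulas. Selecting the
rays by nef thresholds is the program with scaling (cf.\ \cite{ba,co,bchm}).
Lemma \ref{null} is a variant of the fact that a relative anticanonical
divisor over a curve is never nef and big (cf.\ \cite{ad}, Theorem 5.1).
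Relatively ample divisors on the boundary of the nef cone, and base change by
isogenies, are familiar from work on the Albanese map (cf.\ \cite{ch,cao}).

Cases (1) and (2) are proved in \S\ref{S2} and \S\ref{S3} respectively, and
\S\ref{S4} recalls a consequence for non-vanishing.

The ground field is $\mathbb C$, and the terminology is that of \cite{km}.
Terminal threefold singularities are isolated and rational. Apart from
classical surface theory, we rely on the following standard results for a
terminal projective threefold $X$.

\medskip
{\it Cone and contraction theorem} (\cite{km}, Theorem 3.7). If $(X,B)$ is
Kawamata log terminal, then $\NE(X)$ is the sum of $\NE(X)_{K_X+B\geq 0}$ and
of $(K_X+B)$-negative extremal rays spanned by rational curves. Finitely many
of these rays suffice if the first summand is replaced by
$\NE(X)_{K_X+B+H\geq 0}$, with $H$ an ample $\Q$-divisor. Each such ray has a
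contraction $f: X\rightarrow Z$, and a Cartier divisor which is zero on the
ray is linearly equivalent to a pull-back from $Z$.

{\it Flips} (\cite{mo}; \cite{km}, \S 3.7 and Theorem 6.17). If $X$ is
$\Q$-factorial, then the flips exist, and every sequence of divisorial
contractions and flips starting from $X$ is finite. These steps preserve the
class of $\Q$-factorial terminal projective threefolds and do not decrease
discrepancies.

{\it Riemann-Roch and vanishing} (\cite{re}, Theorem 10.2; \cite{kmm87},
Theorem 1-2-5). For a Cartier divisor $D$ on $X$,
\begin{equation}\label{rr}
\chi(X,D)=\frac{1}{12}D(D-K_X)(2D-K_X)+\frac{1}{12}c_2(X).D+\chi(\OO_X).
\end{equation}
If $D-K_X$ is nef and big, then $\chi(X,D)=h^0(X,D)$.

\section{Proof in the case $q(X)=1$}\label{S2}

We begin with some facts on surfaces, which also serve in \S\ref{S3}.

\begin{lem}\label{surf}
Let $S$ be a smooth projective surface.

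{\rm (i)} If $S$ lies in the smooth locus of a normal projective threefold $X$
with isolated singularities, then $c_2(X).S=c_2(S)-K_S.S|_S$.

{\rm (ii)} If $S$ is birationally ruled and $S\not\cong\PP^2$, then
$2c_2(S)\geq K_S^2$.

{\rm (iii)} If $-K_S$ is nef, then $c_2(S)\geq 0$.
\end{lem}

\begin{proof}
For (i), use
$0\rightarrow\TT_S\rightarrow\TT_X|_S\rightarrow\OO_S(S)\rightarrow 0$. In
(ii), $S$ is obtained by $k\geq 0$ blow-ups from a $\PP^1$-bundle over a curve
of genus $g$, so $c_2(S)=4(1-g)+k$ and $K_S^2=8(1-g)-k$. For (iii), a surface
with $c_2(S)<0$ is birationally ruled by Castelnuovo's theorem (cf.\
\cite{be}, Theorem X.4) and is not $\PP^2$. Then $K_S^2<0$ by (ii), so $-K_S$
is not nef.
\end{proof}

In the rest of this section, $X$ is a terminal projective threefold with
$-K_X$ nef and $q(X)=1$. As $X$ has rational singularities, its Albanese map
is a morphism $\alpha: X\rightarrow C$ onto an elliptic curve (cf.\ \cite{ka},
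Lemma 8.1). The base of its Stein factorization also has genus one, so we may
assume that $\alpha$ has connected fibers. A general fiber $F$ is a smooth
surface in the smooth locus of $X$. Fix an ample Cartier divisor $H$, and put
\[ b=\max\{t\in\R \mid H-tF \text{ is nef}\},\qquad L=H-bF. \]
We have $b>0$ since $H$ is ample, and $b<\infty$ since $H^2.F>0$. Moreover,
$L+sF$ is ample for every $s>0$. Indeed, it equals $(1-s/b)L+(s/b)H$, which is
ample for $s\leq b$, and $F$ is nef.

\begin{lem}\label{null}
We have $L^3=L^2.K_X=L.K_X^2=0$, and $b$ is rational.
\end{lem}

\begin{proof}
Suppose that the nef $\R$-divisor $L-K_X$ is big. By Kodaira's lemma, there is
an effective $\Q$-Cartier $\Q$-divisor $E$ with $L-K_X-E$ ample. For a small
rational $\delta>0$, the pair $(X,\delta E)$ is Kawamata log terminal, and
\[ L-(K_X+\delta E)=(1-\delta)(L-K_X)+\delta(L-K_X-E) \]
is ample. Hence $L-\varepsilon F-(K_X+\delta E)$ is ample for some
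$\varepsilon>0$, so that $L-\varepsilon F$ is non-negative on
$\NE(X)_{K_X+\delta E\geq 0}$. Every rational curve $l\subset X$ is contracted
by $\alpha$, so $(L-\varepsilon F).l=H.l>0$. By the cone theorem
$L-\varepsilon F$ is nef, contrary to the choice of $b$.

Thus $L-K_X$ is nef and not big, that is,
\[ 0=(L-K_X)^3=L^3+3L^2.(-K_X)+3L.(-K_X)^2+(-K_X)^3. \]
Each term is a product of nef divisors, hence each term is zero. Finally,
$0=L^3=H^3-3bH^2.F$ shows that $b\in\Q$.
\end{proof}

\begin{lem}\label{chi}
If $m$ is a positive integer with $mb\in\Z$, then $\chi(X,mL)\geq 0$.
\end{lem}

\begin{proof}
Let $\pi: X'\rightarrow X$ be the base change by $\alpha$ of the
multiplication by $n\geq 1$ on $C$. This is a connected abelian \'etale cover
of degree $n^2$. Thus $X'$ is terminal, $-K_{X'}$ is nef, and $\pi_*\OO_{X'}$
is a direct sum of $n^2$ torsion line bundles. By (\ref{rr}), the last
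property gives $\chi(X',m\pi^*L)=n^2\chi(X,mL)$.

The divisor $\pi^*F$ consists of $n^2$ fibers of $X'\rightarrow C$, each
mapped isomorphically onto $F$. Let $F'$ be one of them. The Cartier divisor
\[ D=m\pi^*L+F'\equiv\pi^*(mL+n^{-2}F) \]
is ample, hence so is $D-K_{X'}$. The vanishing theorem and the sequence
\[ 0\rightarrow\OO_{X'}(m\pi^*L)\rightarrow\OO_{X'}(D)\rightarrow
\OO_{F'}(D)\cong\OO_F(mH)\rightarrow 0 \]
yield
\[ 0\leq\chi(X',D)=n^2\chi(X,mL)+\chi(F,mH|_F). \]
Divide by $n^2$ and let $n\to\infty$.
\end{proof}

\begin{thm}\label{q1}
For a terminal projective threefold $X$ with $-K_X$ nef and $q(X)=1$, the
class $c_2(X)$ is pseudo-effective. In particular, Theorem
{\rm \ref{main}(1)} holds.
\end{thm}

\begin{proof}
Let $H=L+bF$ be any ample Cartier divisor, decomposed as above. By (\ref{rr})
and Lemmas \ref{null} and \ref{chi},
\[ 0\leq\chi(X,mL)=\frac{m}{12}c_2(X).L+\chi(\OO_X) \]
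for arbitrarily large $m$. Hence $c_2(X).L\geq 0$. Since $F|_F\sim 0$ and
$-K_F=-K_X|_F$ is nef, Lemma \ref{surf} gives $c_2(X).F=c_2(F)\geq 0$.
Therefore $c_2(X).H\geq 0$.
\end{proof}

\section{Reduction in the case $q(X)=0$}\label{S3}

One lemma covers divisorial contractions, both sides of a flip, and
$\Q$-factorializations.

\begin{lem}\label{bir}
Let $f: Y\rightarrow Z$ be a birational morphism of normal projective
threefolds with isolated singularities, and $A$ an ample $\Q$-divisor on $Z$.
Then $c_2(Y).f^*A\geq c_2(Z).A$, with equality if $f$ is small.
\end{lem}

\begin{proof}
We may assume that $A$ is very ample. Take a general $T\in|A|$ and put
$S=f^*T$. By Bertini's theorem, $S$ and $T$ are smooth irreducible surfaces
which avoid the singular points, and $S\rightarrow T$ is birational, hence a
composition of $k\geq 0$ point blow-ups. Thus $c_2(S)=c_2(T)+k$, while
$K_S.S|_S=K_T.T|_T$ by the projection formula. By Lemma \ref{surf}(i),
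\[ c_2(Y).f^*A=c_2(Z).A+k. \]
If $f$ is small, then it is an isomorphism outside a finite subset of $Z$,
which $T$ avoids, so $k=0$.
\end{proof}

Until the end of the proof of Theorem \ref{q0}, $X$ is a $\Q$-factorial
terminal projective threefold with $-K_X$ nef and $K_X\not\equiv 0$. The
nefness of the anticanonical divisor may be lost in $\A(X)$, but the following
consequences of it survive.

\begin{lem}\label{mov}
Let $Y\in\A(X)$. Then $K_Y$ is not nef, and $K_Y^2.N\geq 0$ for every nef
divisor $N$ on $Y$.
\end{lem}

\begin{proof}
Let $\varphi: X\dashrightarrow Y$ be the given map, $H$ an ample divisor on
$X$, and $u: W\rightarrow X$, $v: W\rightarrow Y$ a common resolution. Since
discrepancies do not decrease, $u^*K_X-v^*K_Y$ is effective. Since $-K_X$ is
nef and not numerically trivial, we obtain
\[ v^*K_Y.(u^*H)^2\leq K_X.H^2<0, \]
so $K_Y$ is not nef.

For rational $\varepsilon>0$, choose distinct prime divisors $B_1,B_2$ in a
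very ample system $|m(-K_X+\varepsilon H)|$, not contracted by $\varphi$. As
$\varphi^{-1}$ contracts no divisor, $\varphi_*B_1$ and $\varphi_*B_2$ are
distinct prime divisors in $|m(-K_Y+\varepsilon\varphi_*H)|$. They are
$\Q$-Cartier and meet in an effective 1-cycle, so
$(-K_Y+\varepsilon\varphi_*H)^2.N\geq 0$. Now let $\varepsilon\to 0$.
\end{proof}

\begin{lem}\label{fib}
Let $Y\in\A(X)$, let $f: Y\rightarrow Z$ be the contraction of a
$K_Y$-negative extremal ray with $\dim Z\leq 2$, and let $A$ be an ample
$\Q$-divisor on $Z$. Then $c_2(Y).f^*A\geq 0$.
\end{lem}

\begin{proof}
(\ref{fib}.1) If $Z$ is a point, then $f^*A\equiv 0$. If $Z$ is a curve, then
$f^*A$ is numerically a positive multiple of a general fiber $S$. As $-K_S$ is
ample, $c_2(Y).S=c_2(S)\geq 0$ by Lemma \ref{surf}.

(\ref{fib}.2) If $Z$ is a surface, we may assume that $A$ is very ample. For a
general $T\in|A|$, the surface $S=f^*T$ is smooth and irreducible, and avoids
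the singular points of $Y$. The general fiber of $S\rightarrow T$ is $\PP^1$,
because $-K_Y$ is $f$-ample. Also $(S|_S)^2=(f^*A)^3=0$. Lemma
\ref{surf}(i),(ii) and adjunction give
\begin{align*}
2c_2(Y).S & = 2c_2(S)-2K_S.S|_S \\
 & \geq K_S^2-2K_S.S|_S=(K_S-S|_S)^2=K_Y^2.S,
\end{align*}
which is non-negative by Lemma \ref{mov}.
\end{proof}

\begin{thm}\label{q0}
If $c_1(Y).c_2(Y)\geq 0$ for every $Y\in\A(X)$, then $c_2(Y)$ is
pseudo-effective for every $Y\in\A(X)$.
\end{thm}

\begin{proof}
Suppose that the conclusion fails for some $Y\in\A(X)$. We shall find a
divisorial contraction or a flip $Y\dashrightarrow Y'$ such that it fails for
$Y'$ too. Repeating this gives an infinite sequence of such steps, which is
impossible.

Take an ample divisor $H$ on $Y$ with $c_2(Y).H<0$. As $K_Y$ is not nef, there
is a largest $t>0$ such that $L=H+tK_Y$ is nef. By hypothesis,
\[ c_2(Y).L=c_2(Y).H-t\,c_1(Y).c_2(Y)<0. \]
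Fix a rational number $t'>t$. By the cone theorem, $\NE(Y)$ is the sum of
$\NE(Y)_{H+t'K_Y\geq 0}$ and finitely many $K_Y$-negative extremal rays. On
the first summand, $H+sK_Y$ is non-negative for all $0\leq s\leq t'$. So the
maximality of $t$ forces $L$ to vanish on one of these rays, and in particular
$t\in\Q$. Let $f: Y\rightarrow Z$ be the contraction of this ray. Then
$L\equiv f^*A_0$ for a nef $\Q$-Cartier $\Q$-divisor $A_0$. Adding a small
ample $\Q$-divisor to $A_0$, we get an ample $\Q$-divisor $A$ on $Z$ with
\[ c_2(Y).f^*A<0. \]

By Lemma \ref{fib}, $f$ is birational. If $f$ is divisorial, let
$g: Y'=Z\rightarrow Z$ be the identity. If $f$ is small, let
$g: Y'\rightarrow Z$ be its flip. In either case $Y'\in\A(X)$. Moreover $Z$
has isolated singularities: it is terminal in the first case, and $f$ is an
isomorphism outside a finite subset of $Z$ in the second. Applying Lemma
\ref{bir} to $g$ and to $f$, we find
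\[ c_2(Y').g^*A=c_2(Z).A\leq c_2(Y).f^*A<0. \]
Since $g^*A$ is nef, $c_2(Y')$ is not pseudo-effective.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}(2)}]
The morphism $\mu$ is small, so $-K_{X^\Q}=-\mu^*K_X$ is nef and not
numerically trivial. By Theorem \ref{q0}, $c_2(X^\Q)$ is pseudo-effective.
Lemma \ref{bir} now gives $c_2(X).H=c_2(X^\Q).\mu^*H\geq 0$ for every ample
divisor $H$ on $X$.
\end{proof}

\section{An application}\label{S4}

Xie's motivation was the Effective Non-vanishing Conjecture of Ambro and
Kawamata. We recall the step in which the second Chern class enters (cf.\
\cite{xie05}, Proposition 4.3).

\begin{cor}
In either case of Theorem {\rm \ref{main}}, every nef and big Cartier divisor
$D$ on $X$ satisfies $h^0(X,D)\geq D^3/6>0$.
\end{cor}

\begin{proof}
Since $q(X)\leq 1$ and $h^3(\OO_X)=h^0(K_X)=0$, we have $\chi(\OO_X)\geq 0$.
Furthermore $c_2(X).D\geq 0$ by Theorem \ref{main}, and
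$D(D-K_X)(2D-K_X)\geq 2D^3$ because $D$ and $-K_X$ are nef. The claim follows
from (\ref{rr}) and the vanishing theorem.
\end{proof}

\end{document}
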